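# The eigenvalues of the Euler field on the ambient quantum cohomology of complete intersections

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

This note concerns the semi-simplicity theorem of Tian and Xu [TX] for Fano complete intersections. **That theorem is false as stated, so it cannot be proved at full strength.** We give one short argument which proves it in the cases where it is true, disproves it in all the others, and finds the multiplicities of the eigenvalues in question.

Let $V\subset \mathbf P^{n+r}$ be a smooth Fano complete intersection of dimension $n\ge 3$ and degree $(d_1,\dots,d_r)$, with hyperplane class $H$. Put
$$d=d_1\cdots d_r,\qquad m=\sum_{i=1}^r(d_i-1),\qquad \rho=n+1-m\ge 1,$$
so that $c_1(V)=\rho H$. Let $h_a$ be the $a$-th power of $H$ for the cup product, and let $H^*_{inv}$ be the span of $h_0,\dots,h_n$. For $w=\sum t_ah_a$, the quantum product is given by
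$$\int_V(\alpha\bullet_w\beta)\cup\gamma=\sum_{k,j\ge0}\frac1{j!}\,\langle\alpha,\beta,\gamma,\underbrace{w,\dots,w}_{j}\rangle_k ,\tag{1}$$
where $\langle\cdots\rangle_k$ is the Gromov–Witten invariant of genus $0$ and degree $k$. As in [TX], the Novikov variable is set equal to $1$.

We take over the setting of [TX]. The space $H^*_{inv}$ is closed under $\bullet_w$, and is a commutative associative algebra with unit $h_0$ (see [RT], [T] and [H, §1.1]). The series (1) converges near $w=0$ [Z]. Throughout, $w$ ranges over a connected neighborhood of $0$ in $H^*_{inv}$ on which the product is holomorphic.

The Euler field is
$$E(w)=\rho H+\sum_{a=0}^n(1-a)\,t_ah_a ,$$
and the field used in [TX] is $X=-2E$. The operator $X(w)\bullet_w$ is called *semi-simple in the sense of Dubrovin* if all its eigenvalues are simple. Tian [T] conjectured that this holds on $H^*_{inv}$ for generic $w$, and Theorem 1 of [TX] is the following case of his conjecture.

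**CLAIM (Tian–Xu).** *If $n>2m-1$ and $(n,m)\ne(7,2)$, then $X(w)\bullet_w$ has only simple eigenvalues on $H^*_{inv}$ for generic $w\in H^*_{inv}$.*

The correct statement needs no bound on the degree beyond the Fano condition.

**THEOREM 1.** *Let $V\subset\mathbf P^{n+r}$ $(n\ge3)$ be a smooth Fano complete intersection, and let $X(w)\bullet_w$ act on $H^*_{inv}$, with $w\in H^*_{inv}$.*

*(a) If $m\le1$, that is, if $V$ is a projective space or a quadric, then $X(w)\bullet_w$ has only simple eigenvalues for generic $w$.*

*(b) If $m\ge2$, then $X(w)\bullet_w$ has a repeated eigenvalue for every $w$.*

*(c) More precisely, if $m\ge 2$ and $w$ is near $0$, there are $\rho$ simple eigenvalues and one further eigenvalue, which has a single Jordan block of size $m$.*

So the Claim holds exactly when $m\le1$, and the cubic fourfold is already a counterexample. By (c), it cannot be saved by asking only that the operator be diagonalizable, or that the algebra be semi-simple.

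The failure of the Claim was recorded by Hu [H, §1.1], who credits Perrin with locating the error. A degree two invariant, called $c_1$ in [TX], is taken there to be $\frac12l_0^2$, with $l_0=\prod d_i!$. Its true value is $l_0^2$, and then the first order term on which the proof rests vanishes. Hu also proves (b), except for even-dimensional intersections of two quadrics. He uses the Zariski closure of the monodromy group, classical invariant theory, and the WDVV equations with primitive insertions. For odd $n$, part (b) also follows from the presence of odd cohomology, by [HMT].

The principle behind our proof is also known: eigenvalues do not split when $E$ generates the algebra. It is contained in the classification of regular $F$-manifolds by David and Hertling [DH]. They use Hertling's decomposition theorem, the relations $[E^i,E^j]=(j-i)E^{i+j-1}$ among the quantum powers of $E$, and a system of partial differential equations for the characteristic polynomial. Cai [C, §5], prompted by [KKPY, Remark 3.14], derives differential equations for the eigenvalues from such commutator identities and applies them to the quartic threefold. Versions for $F$-bundles are in [CCKKM, Appendix A] and [CKK, Proposition 4.36, Corollary 4.37]. Theorem 1 can be deduced from this principle together with [G], so our contribution is the proof rather than the statement.

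The simplification is to differentiate in the radial direction only, and to take traces. All the eigenvalues then solve one scalar differential equation, so two which agree at $w=0$ agree everywhere. This is Lemma 1. It needs no commutation relations among the powers of $E$, no decomposition theorem and no primitive classes. In the range $n>2m-1$ of the Claim, (b) is proved without evaluating any invariant of positive degree, and (a) needs only two elementary counts of lines. Givental's relation in small quantum cohomology is used only for (c) and for $n\le 2m-1$.

All cohomology has complex coefficients.

## 1. A lemma on traces

Let $R=\mathbb C[[t_0,\dots,t_n]]$, $\partial_a=\partial/\partial t_a$ and $D=\sum t_a\partial_a$. The derivation $D$ multiplies a homogeneous polynomial of degree $\nu$ by $\nu$.

**LEMMA 1.** *Let $U$ and $\mu$ be $N\times N$ matrices over $R$, and let $f(x)=\sum_j f_jx^j\in R[x]$ have $f_j(0)=0$ for all $j$. Suppose that*
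$$DU=f(U)+[f(U),\mu].$$
*Let $z_1,\dots,z_N$ be the eigenvalues of $U(0)$, listed with multiplicity. Then*
$$\det(\lambda I-U)=\prod_{i=1}^N(\lambda-u_i),$$
*where $u_i\in R$, $u_i(0)=z_i$, and $u_i=u_j$ whenever $z_i=z_j$.*

*Proof.* The equation $Du=f(u)$ has exactly one solution $u\in R$ with a given constant term. Indeed, since $f_j(0)=0$, the equation is empty in degree $0$, and in degree $\nu\ge1$ it expresses the degree $\nu$ part of $u$ through the parts of lower degree. Let $u_i$ be the solution with $u_i(0)=z_i$. Then $z_i=z_j$ implies $u_i=u_j$.

Put $p_k=\operatorname{tr}U^k$ for $k\ge 0$. Since $f(U)$ commutes with $U$, we have $\operatorname{tr}\big(U^{k-1}[f(U),\mu]\big)=0$ for $k\ge1$. Hence $Dp_k=k\operatorname{tr}(U^{k-1}DU)=k\operatorname{tr}(U^{k-1}f(U))$, that is,
$$p_0=N,\qquad Dp_k=k\sum_j f_j\,p_{k-1+j}\quad(k\ge1).\tag{2}$$
The power sums $\sum_i u_i^k$ also satisfy (2), and have the same constant terms as the $p_k$. As before, for $\nu\ge1$ the system (2) expresses the degree $\nu$ part of each $p_k$ through parts of $p_0,p_1,\dots$ of lower degree. Induction on $\nu$, for all $k$ at once, gives $p_k=\sum_iu_i^k$. The lemma now follows from Newton's identities. ∎

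## 2. The computations

Regard (1) as a product $\bullet$ on the free $R$-module $A=R\otimes H^*_{inv}$, and regard $w$ and $E$ as elements of $A$. Let $C_a$, $C$ and $U$ be the matrices of multiplication by $h_a$, $w$ and $E$ in the basis $h_0,\dots,h_n$. Define $\mu$ by $\mu h_a=ah_a$.

The next identity is a standard part of the flatness of Dubrovin's connection [D]. We derive it from the dimension and divisor axioms [KM].

**LEMMA 2.** $DU=C+[C,\mu]$.

*Proof.* Write $h_a\bullet h_b=\sum_cC_{ab}^c\,h_c$. By (1),
$$C_{ab}^c=\frac1d\sum_{k,j\ge0}\frac1{j!}\,\langle h_a,h_b,h_{n-c},w,\dots,w\rangle_k .$$
Applying $\partial_s$ inserts one more class $h_s$, so $\partial_sC_a=\partial_aC_s$.

By the divisor axiom, $\partial_1$ multiplies the contribution of curves of degree $k$ by $k$. By the dimension axiom, a monomial $t_{s_1}\cdots t_{s_j}$ occurs in that contribution only if
$$\rho k+\sum_{i=1}^j(1-s_i)=a+b-c .$$
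So the derivation $\partial_E=\rho\,\partial_1+\sum_s(1-s)t_s\partial_s$ multiplies $C_{ab}^c$ by $a+b-c$. In matrix form,
$$\partial_EC_a=aC_a+[C_a,\mu].$$
Now $U=\rho\,C_1+\sum_s(1-s)t_sC_s$. Using $\partial_aC_s=\partial_sC_a$, we get
$$\partial_aU=(1-a)C_a+\partial_EC_a=C_a+[C_a,\mu].$$
Multiply by $t_a$ and sum over $a$. ∎

It remains to look at $w=0$, where $E=\rho H$. Let $H^j$ denote the $j$-th power of $H$ for the product $\bullet_0$. The following degree argument is Beauville's [B, §1].

**LEMMA 3.** *The powers $H^0,\dots,H^n$ form a basis of $H^*_{inv}$. If $n>2m-1$, then*
$$H^{n+1}=\kappa H^m\tag{3}$$
*for some number $\kappa$, and $\kappa\ne0$ when $m\le1$.*

*Proof.* Put $h_a=0$ for $a<0$ and $a>n$. By the dimension axiom, $H\bullet_0h_b-h_{b+1}$ is a linear combination of the classes $h_{b+1-k\rho}$ with $k\ge1$. Hence $H^j$ equals $h_j$ plus classes of lower degree, which gives the first assertion.

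If $n>2m-1$, then $m<\rho$ and $2\rho>n+1$, so only $k=1$ occurs. Thus $H\bullet_0h_b=h_{b+1}$ for $0\le b<\rho-1$, and for $0\le p\le m$,
$$H\bullet_0h_{\rho-1+p}=h_{\rho+p}+l_p\,h_p,\qquad l_p=\tfrac1d\,\langle H,h_{\rho-1+p},h_{n-p}\rangle_1 .$$
By induction, $H^j=h_j$ for $j<\rho$, and $H^{\rho+p}=h_{\rho+p}+(l_0+\dots+l_p)h_p$ for $0\le p\le m$. Taking $p=m$ gives (3) with $\kappa=l_0+\dots+l_m$.

For $m\le1$ the variety $V$ is homogeneous, so the invariants count lines. If $m=0$, one line passes through two points, and $\kappa=1$. If $m=1$, then $h_n$ and $h_{n-1}$ are twice the classes of a point and of a line. Exactly one line of the quadric passes through a general point $x$ and meets a given line $L\subset V$: it joins $x$ to the point where $L$ meets the tangent hyperplane at $x$. So $l_0=l_1=2$ and $\kappa=4$. ∎

For part (c), and outside the range of the Claim, we quote the general form of (3), due to Givental [G, Corollaries 9.3 and 10.9]:

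$(*)$ *For every smooth Fano complete intersection of dimension $n\ge3$ with $\rho\ge2$, relation (3) holds with $\kappa=\prod d_i^{d_i}$. If $\rho=1$, it holds with the same $\kappa$ after $H$ is replaced by $H+\prod d_i!$.*

*Proof of Theorem 1.* Since $X=-2E$, it is enough to study $U$.

By Lemma 3, the quantum powers $E^0,\dots,E^n$ form a basis at $w=0$. So they form an $R$-basis of $A$, and we can write
$$w=f(E),\qquad f(x)=\sum_{j=0}^nf_jx^j\in R[x].$$
Setting all $t_a=0$ shows that $f_j(0)=0$. By associativity $C=f(U)$. So Lemma 2 says that $U$ satisfies the hypothesis of Lemma 1.

Since $H^0,\dots,H^n$ is a basis, a monic relation of degree $n+1$ for $H$ is the characteristic polynomial of $H\bullet_0$. By Lemma 3 if $n>2m-1$, and by $(*)$ otherwise,
$$\det(\lambda I-U(0))=y^m\,(y^\rho-\rho^\rho\kappa),\tag{4}$$
where $y=\lambda$ if $\rho\ge2$, and $y=\lambda+\prod d_i!$ if $\rho=1$. Let $\Delta(w)$ be the discriminant of $\det(\lambda I-U(w))$. It is a holomorphic function of $w$.

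(a) If $m\le1$, then $n>2m-1$, and $\kappa\ne0$ by Lemma 3. So (4) has distinct roots and $\Delta(0)\ne0$. Hence $\Delta(w)\neq0$ for generic $w$.

(b) If $m\ge2$, then (4) has a repeated root, whatever the value of $\kappa$. By Lemma 1, $\det(\lambda I-U)$ has a repeated root in $R$. So the Taylor series of $\Delta$ is zero, and $\Delta$ vanishes identically.

(c) By $(*)$ we have $\kappa\ne0$. Lemma 1 and (4) give
$$\det(\lambda I-U)=(\lambda-u_0)^m(\lambda-u_1)\cdots(\lambda-u_\rho),$$
where $u_0,\dots,u_\rho\in R$ have distinct constant terms. The simple roots $u_1,\dots,u_\rho$ converge by the implicit function theorem, and then so does $u_0=(\operatorname{tr}U-u_1-\dots-u_\rho)/m$. For $w$ near $0$ their values remain distinct, and $E^0,\dots,E^n$ remain a basis. The latter means that $h_0$ is a cyclic vector for $U(w)$, so each eigenvalue has a single Jordan block. ∎
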